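\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theo]{Definition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}

\title[Sharp asymptotics of instantons on multi-Taub-NUT]{Instantons on multi-Taub-NUT Spaces:\\ Sharp Asymptotics at Arbitrary Holonomy}
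\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near infinity, every instanton on a multi-Taub-NUT space is a direct sum of exact circle-invariant solutions, one for each limiting eigenvalue of its holonomy, up to an error $O(r^\kappa e^{-\delta r})$. Both exponents are explicit and optimal. Each summand is within $O(r^{-2})$ of a sum of Dirac monopoles. The eigenvalues need not be distinct.

We also extend the bow construction to repeated eigenvalues and compute the trace of the Higgs field of each summand exactly from the spectral curves. For generic holonomy this determines the connection up to the exponentially small error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Perspective}
The bow construction of Cherkis \cite{Che11} extends the ADHM and Nahm constructions to ALF spaces. Its Up transform turns a solution of an ordinary differential equation into an anti-self-dual connection. Cherkis, Larra\'in-Hubach, and Stern analyzed it on multi-Taub-NUT spaces for \emph{generic holonomy}, meaning that the eigenvalues of the holonomy around the circle fiber have distinct limits at infinity. They proved \cite[Thms.~1, 2]{Second} that the Up transform of a bow solution without abelian factors has finite action and that, in a suitable frame,
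\begin{equation}\label{old}
A\Big(\frac{\p}{\p\tau}\Big)=-\ii\,\mathrm{diag}\,\frac{\lambda+\frac{\hat m_\lambda}{2r}}{V}+O(r^{-2}).
\end{equation}
They also showed that every instanton with generic holonomy has this form \cite{First} and is an Up transform \cite{Third}. Two questions remain.

The first concerns repeated eigenvalues. Cherkis and Stern \cite{CS} proved that the curvature always decays quadratically, and that the blocks belonging to different eigenvalues decouple faster than any power of $r$. Within a block, however, their error is $o(r^{-1})$, and they ask whether this loss against \eqref{old} is real. On the side of the construction, Charbonneau and Nagy \cite{CN} produced monopoles on $\IR^3$ from Nahm data with reducible poles and proposed doing the same for bows.

The second question is what the error term in \eqref{old} consists of. For an $SU(2)$ monopole on $\IR^3$, Hurtubise \cite{Hur} expressed the length of the Higgs field through the spectral curve, up to exponentially small terms. An analog for calorons was proposed and tested in examples by Bruckmann, N\'ogr\'adi, and van Baal \cite{BNvB}. It is recorded as open in \cite[Sec.~7]{HN} and \cite[App.~A.4]{CHW}.

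We answer both questions.

\subsection{Main Results}
Let $M$ be the multi-Taub-NUT space with $k\ge0$ centers $\nu_i$; the case $k=0$ is $\IR^3\times S^1$. It has a projection $\pi:M\to\IR^3$ and the metric $V|dt|^2+V^{-1}\hat\eta^2$, where
\[
V=\ell+\sum_i\frac1{2|t-\nu_i|},\qquad \hat\eta=d\tau+\eta,\qquad d\eta=*dV,\qquad \tau\sim\tau+2\pi .
\]
Put $r=|t|$ and $\hat t=t/r$. An \emph{instanton} is a unitary connection with anti-self-dual $L^2$ curvature.

A \emph{pair} $(\nabla,\Phi)$ consists of a unitary connection and a Hermitian endomorphism on a bundle over an open subset of $\IR^3$. It is a \emph{monopole} if $F_\nabla=\ii*\nabla\Phi$. Its \emph{lift} to $M$ is the connection $\pi^*\nabla-\ii\Phi\hat\eta/V$, which is anti-self-dual exactly when the pair is a monopole \cite{Kro}. The \emph{Dirac monopole} $\mathsf D(\lambda,m)$ is the degree $m$ Hopf line bundle with its rotation-invariant connection and with $\Phi=\lambda+\frac m{2r}$.

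In Definition~\ref{def} we allow each $\lambda$-point of a bow to carry any list $m_\lambda$ of $n_\lambda\geq1$ integer charges. The solutions in \cite{Second} are those with all $n_\lambda=1$.

\begin{theo}\label{T1}
The Up transform of every bow solution is an instanton of rank $\sum_{0\le\lambda<\ell} n_\lambda$, with $|F_A|=O(r^{-2})$.
\end{theo}

Our main theorem applies to all instantons, whether or not they come from a bow. Let $\Lambda\subset\IR$ be the set of $\lambda$ for which $e^{2\pi\ii\lambda/\ell}$ is a limiting eigenvalue of the holonomy. Let $\Lambda_0=\Lambda\cap[0,\ell)$, and let $\delta\in(0,\ell]$ be the least distance between distinct points of $\Lambda$.

\begin{theo}\label{T2}
Let $(\E,A)$ be any instanton on $M$. There are monopoles $(K_\lambda,\nabla^\lambda,\Phi_\lambda)$, $\lambda\in\Lambda_0$, on the complement of a ball in $\IR^3$, and a unitary identification $\E=\bigoplus\pi^*K_\lambda$ over that region, with the following properties.
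\begin{enumerate}
\item[(a)] For some list of integers $\hat m_\lambda$, and in a suitable gauge,
\[
(\nabla^\lambda,\Phi_\lambda)=\bigoplus_{m\in\hat m_\lambda}\mathsf D(\lambda,m)+O(r^{-2}).
\]
\item[(b)] Extend these lists to $\Lambda$ by $\hat m_{\lambda+\ell}=\hat m_\lambda+k$, and let $\kappa$ be the maximum of $\frac12(\max\hat m_\lambda-\min\hat m_{\lambda+\delta})-1$ over all $\lambda\in\Lambda$ with $\lambda+\delta\in\Lambda$. Then
\begin{equation}\label{new}
d_A=\bigoplus_{\lambda\in\Lambda_0}\Big(\pi^*\nabla^\lambda-\ii\,\Phi_\lambda\frac{\hat\eta}{V}\Big)+O(r^\kappa e^{-\delta r}).
\end{equation}
\item[(c)] For every $\epsilon>0$, the $\p/\p\tau$ component of the error in \eqref{new} is $O(e^{-(2\delta-\epsilon)r})$.
\end{enumerate}
\end{theo}

Parts (a) and (b) show that the error $O(r^{-2})$ requires no hypothesis on the holonomy, which settles the question in \cite{CS}.

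For a triple $T$ of Hermitian matrices and large $r$, define
\begin{equation}\label{h}
h_T(t)=\frac1{4\pi}\int_0^{2\pi}\tr\big(r-T\cdot\omega_\theta\big)^{-1}d\theta
=\sum_{l\ge0}\frac1{4\pi r^{l+1}}\int_0^{2\pi}\tr(T\cdot\omega_\theta)^l\,d\theta .
\end{equation}
Here $\omega_\theta=\hat t+\ii\mathbf u_\theta$, and $\mathbf u_\theta$ runs over the unit circle orthogonal to $t$. Since $\omega_\theta$ is a null vector, the Nahm equations preserve the spectrum of $T\cdot\omega_\theta$. Thus $h_T$ depends only on the spectral curve. Let $h_{\lambda-}$ and $h_{\lambda+}$ denote this function for the Nahm matrices immediately to the left and right of $\lambda$.

\begin{theo}\label{T3}
Let $A$ be the Up transform of a bow solution. Then $\Lambda$ is its set of $\lambda$-points. For $\lambda\in\Lambda_0$, the list $\hat m_\lambda$ is obtained by adding the number of $p$-points in $(0,\lambda)$ to each entry of $m_\lambda$, and
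\begin{equation}\label{trace}
\tr\Phi_\lambda=n_\lambda\Big(\lambda+\sum_{0<p<\lambda}\frac1{2|t-\nu_p|}\Big)+h_{\lambda+}-h_{\lambda-}.
\end{equation}
\end{theo}

If all $n_\lambda=1$, then \eqref{trace} determines the monopoles up to gauge, and \eqref{old} becomes
\[
A\Big(\frac{\p}{\p\tau}\Big)=-\frac{\ii}{V}\,\mathrm{diag}\Big(\lambda+\sum_{0<p<\lambda}\frac1{2|t-\nu_p|}+h_{\lambda+}-h_{\lambda-}\Big)+O(e^{-(2\delta-\epsilon)r}).
\]
The numerator is a convergent multipole series whose first two terms are those of \eqref{old}. By \cite{Third}, this formula covers every instanton with generic holonomy.

Neither exponent in \eqref{new} can be improved.

\begin{theo}\label{T4}
Let $0<\delta<\ell/2$ and $m\ge1$. Let $A$ be the lift of any charge $m$ $SU(2)$ monopole on $\IR^3$, with its Higgs field shifted so that the limiting eigenvalues are $0$ and $\delta$. Then $\kappa=m-1$. For any monopoles satisfying Theorem~\ref{T2}(a) and any unitary identification, the supremum of the error in \eqref{new} over $|t|=r$ is at least $c\,r^{\kappa}e^{-\delta r}$, for some $c>0$ and all large $r$.
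\end{theo}

\subsection*{Outline}
Sec.~\ref{S2} defines bow solutions, and Sec.~\ref{S3} proves Theorem~\ref{T1}.

Sec.~\ref{S4} proves Theorem~\ref{T2} and uses no bow data. We regard the instanton as a loop group monopole, following Garland and Murray \cite{GM}. The exact summands come from Hitchin's scattering equation \cite{Hit} and Ward's Riemann--Hilbert problem \cite{Ward}. This adapts the idea of \cite{Hur} to nonabelian blocks and to an unbounded Higgs field.

Sec.~\ref{S5} proves Theorem~\ref{T3}. The matrix $\RR$ introduced there is an algebraic counterpart of the Riccati solutions used in \cite{BNvB}. Sec.~\ref{S6} proves Theorem~\ref{T4} by means of Jarvis's radial scattering \cite{Jar}.

\section{Bow Data}\label{S2}
\subsection{Conventions}
Let $S=\mathbb C^2$, with Pauli matrices $\sigma_j$. An endomorphism of $S\otimes E$, or a Hermitian form on it, is \emph{scalar} if it has the form $1_S\otimes(\cdot)$. The charge conjugate of a column $B=(B_1,B_2)$ of operators is the column $B^c=(-B_2^\dagger,B_1^\dagger)$.

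For a connection on $M$, let $\nabla_j$, $j=1,2,3$, be the derivative along the horizontal lift of $\p/\p t_j$, and let $\nabla_0=\ii V\nabla_{\p/\p\tau}$. In the orientation of \cite{Second}, anti-self-duality reads
\begin{equation}\label{asd}
[\nabla_1,\nabla_2]=\ii[\nabla_3,\nabla_0],\quad\text{and cyclic permutations of }1,2,3.
\end{equation}
On circle-invariant sections of a lift, $\nabla_0=\Phi$. We use the same symbols for the induced derivatives of homomorphisms.

\subsection{The Small Representation}
We unroll the bow onto the real line. Let $P\not\ni0$ be an $\ell$-periodic set with $k$ points in $(0,\ell)$, and assign one center $\nu_p$ to each of these points. Put $r_p=|t-\nu_p|$.

We use the following objects from \cite[Secs.~3.4, 3.5]{Second} and \cite[Sec.~2]{Third}. For $s\notin P$ there is a line bundle $L_s\to M$ with an anti-self-dual connection, dual to the tautological bundle of those papers, and $L_{s+\ell}=L_s$. Within an interval of $\IR\setminus P$, only the term $-\ii s\hat\eta/V$ of the connection varies with $s$. For $0\le s<\ell$ and away from the centers, $L_s$ is the lift of the abelian monopole with Higgs field
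\[
V_s=s+\sum_{0<p<s}\frac1{2r_p}.
\]
For each $p\in P$ there is a section $b_p$ of $S\otimes L_{p+}\otimes L_{p-}^{-1}$ with
\begin{equation}\label{b}
b_pb_p^\dagger=r_p+\sigma\cdot(t-\nu_p),\qquad \nabla_0b_p=\frac{b_p}{2r_p},\qquad \nabla_jb_p=\sigma_j\nabla_0b_p .
\end{equation}
It follows that $b_p^cb_p^{c\dagger}=r_p-\sigma\cdot(t-\nu_p)$ and $\nabla_jb^c_p=\sigma_j\nabla_0b^c_p$.

\subsection{Bow Solutions}
\begin{define}\label{def}
A \emph{bow solution} consists of a nonempty, discrete, $\ell$-periodic set $\Lambda$ disjoint from $P$, together with the following $\ell$-periodic data.
\begin{enumerate}
\item[(i)] Over the closure of each interval of $\IR\setminus(P\cup\Lambda)$ there is a Hermitian bundle $E$, of rank $R(s)$, with a unitary connection. We work in parallel frames. In the interior there are Hermitian endomorphisms $T_j$, bounded near $P$, satisfying $\ii\dot T_1=[T_2,T_3]$ and its cyclic permutations.
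\item[(ii)] At $\lambda\in\Lambda$ there are splittings $E_{\lambda\pm}=E^0_\lambda\oplus E^\pm_\lambda$. Each $E_\lambda^\pm$ carries a representation $J^\pm$ of $su(2)$, with $J_j^\pm$ Hermitian and $[J^\pm_1,J^\pm_2]=\ii J^\pm_3$ cyclically. Extending $J^\pm$ by zero on $E^0_\lambda$, we require
\[
T_j(s)=-\frac{J^\pm_j}{s-\lambda}+O(1)\quad\text{as }s\to\lambda\pm .
\]
By (i), the $E^0_\lambda$ block of $T$ has a bounded derivative and hence has limits $T^0(\lambda\pm)$. There is a Hermitian space $W_\lambda$ and a map $Q_\lambda:W_\lambda\to S\otimes E^0_\lambda$ such that $\sigma\cdot(T^0(\lambda+)-T^0(\lambda-))+Q_\lambda Q_\lambda^\dagger$ is scalar.
\item[(iii)] At $p\in P$ there is a map $B_p:E_{p+}\to S\otimes E_{p-}$ such that $B_pB_p^\dagger-\sigma\cdot(T(p-)-\nu_p)$ and $B^c_pB_p^{c\dagger}+\sigma\cdot(T(p+)-\nu_p)$ are scalar.
\end{enumerate}
The list $m_\lambda$ has one entry $\pm m$ for each $m$-dimensional irreducible summand of $J^\pm$, and $\dim W_\lambda$ entries equal to zero. Its length $n_\lambda$ is assumed positive.
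\end{define}

For the data of \cite{Second}, the boundedness of the remainder in (ii) is proved in Sec.~3.3 of that paper. Here poles may be reducible, may occur on both sides of $\lambda$, and may coexist with $W_\lambda$, as in \cite{CN}.

\section{The Up Transform}\label{S3}
\subsection{The Bow Dirac Operator}
Fix a point of $M$ over $t$, and put $X=T-t$. Let $\HH^1$ be the space of periodic sections $f$ of $S\otimes E\otimes L$ that are $H^1$ on each interval and satisfy $f(\lambda+)=f(\lambda-)\in S\otimes E^0_\lambda\otimes L_\lambda$. Norms and sums are taken over one period. Define
\[
\D f=\begin{pmatrix}-\dot f+\sigma\cdot Xf\\ -Q_\lambda^\dagger f(\lambda)\\ B_p^\dagger f(p-)-b_p^\dagger f(p+)\\ b_p^{c\dagger}f(p-)-B_p^{c\dagger}f(p+)\end{pmatrix}.
\]
The target $\HH$ is the sum of $L^2(S\otimes E\otimes L)$ and the spaces $W_\lambda\otimes L_\lambda$, $E_{p+}\otimes L_{p-}$, and $E_{p-}\otimes L_{p+}$. Hardy's inequality shows that $\D$ is bounded. We write $\Ker\D^\dagger$ for the orthogonal complement of its image.

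\begin{lemma}\label{coer}
We have $\|\D f\|^2=\|\dot f\|^2+\sum_j\|X_jf\|^2+q(f)$, where $q$ is a nonnegative scalar form in the values of $f$ at $\Lambda\cup P$. For large $r$,
\begin{equation}\label{coerc}
r\|f\|+r^{1/2}\sup|f|\le C\|\D f\|.
\end{equation}
\end{lemma}
\begin{proof}
The Nahm equations give $(\sigma\cdot X)^2=\sum X_j^2-\sigma\cdot\dot T$, so
\[
|{-\dot f}+\sigma\cdot Xf|^2=|\dot f|^2+\sum_j|X_jf|^2-\frac d{ds}\langle f,\sigma\cdot Xf\rangle .
\]
The $E^\pm_\lambda$ components of $f$ are $o(|s-\lambda|^{1/2})$, so the poles contribute no boundary term. The remaining boundary terms are traceless in $S$.

The last three components of $\D f$ define a nonnegative form. By (ii), (iii), and \eqref{b}, the traceless parts of its diagonal blocks cancel the boundary terms. Its off-diagonal block $-B_pb_p^\dagger-b_p^cB_p^{c\dagger}$ is scalar. Thus $q$ is half the trace over $S$ of a nonnegative form.

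In the spin $j$ representation,
\[
\sum_i\Big(\frac{J_i}s+t_i\Big)^2\ge\frac{j(j+1)}{s^2}-\frac{2jr}{|s|}+r^2\ge\frac{r^2}{j+1}.
\]
The rest of $T$ is bounded, so $\sum X_j^2\ge cr^2$ for large $r$. Now \eqref{coerc} follows from the one-dimensional Sobolev inequality.
\end{proof}

\subsection{The Index}
\begin{lemma}\label{index}
$\D$ is Fredholm, and $\dim\Ker\D^\dagger-\dim\Ker\D=\sum n_\lambda$.
\end{lemma}
\begin{proof}
A bounded change in $X$ is a compact perturbation, and so are the finite rank components of $\D$. We may therefore take $X$ to be the pure pole on a short interval on each side of each $\lambda$, and zero elsewhere. On an interval with no pole and free ends, $-d/ds$ is onto and has a $2R$-dimensional kernel.

Consider a summand of $J^\pm$ of dimension $m=2j+1$. The operator $\sigma\cdot J$ equals $j$ on a subspace of dimension $m+1$, and $-j-1$ on its complement. By Hardy's inequalities, $\frac d{ds}+\frac js$ maps $\{f\in H^1(0,1):f(0)=0\}$ bijectively to $L^2$. For $j>0$, the operator $\frac d{ds}-\frac{j+1}s$ maps this space onto $L^2$, with kernel spanned by $s^{j+1}$. So each summand lowers the count $2R$ by $m+1$.

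Including the finite dimensional summands of $\HH$ and the matching conditions at $\Lambda$, we find that the required difference is
\[
\sum_p\big(R(p-)+R(p+)\big)+\sum_\lambda\Big(\dim W_\lambda+2\dim E^0_\lambda+\sum_{0\ne m\in m_\lambda}(|m|+1)\Big)-\sum_{\text{intervals}}2R .
\]
Since $2\dim E^0_\lambda+\sum|m|=R(\lambda-)+R(\lambda+)$, the ranks cancel and $\sum n_\lambda$ remains.
\end{proof}

No nondegeneracy hypothesis is needed. Suppose that $\D$ has a kernel at a point over $t$. By Lemma~\ref{coer}, the kernel contains $S\otimes u$ for a nonzero parallel section $u$ with $T_ju=t_ju$. The remaining components of $\D$ show that $u(\lambda)$ is annihilated by the components of $Q_\lambda^\dagger$, and that the components of $B_p$ and their adjoints preserve the span of $u$. This span therefore splits off from the bow solution as an orthogonal summand with no charges. Its operator has index zero and is injective away from the fiber over $t$, so it contributes nothing to $\Ker\D^\dagger$ there.

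After discarding finitely many such summands, we may assume that $\D$ is everywhere injective. The \emph{Up transform} is the bundle $\E=\Ker\D^\dagger$, with the connection $A$ obtained by compressing the connection that $\HH$ inherits from the $L_s$.

\begin{proof}[Proof of Theorem~\ref{T1}]
The rank is given by Lemma~\ref{index}. For anti-self-duality we follow the ADHM computation in \cite[App.~A]{Second}.

Let $G=(\D^\dagger\D)^{-1}$, which is scalar by Lemma~\ref{coer}. Let $\Pi=1-\D G\D^\dagger$ and $\B=\nabla_0\D$. The $L^2$ component of $\B f$ is $f$, and \eqref{b} gives $\nabla_j\D=-\B\sigma_j$. By the Gauss equation, the curvature of $\E$ is the compression of the anti-self-dual curvature of $\HH$ plus a term quadratic in $\nabla\Pi$. That term contributes $2\ii\,\Pi\B G\sigma_3\B^\dagger\Pi$ to both sides of \eqref{asd}, and likewise for the cyclic permutations. So $A$ is anti-self-dual.

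By \eqref{b} and \eqref{coerc},
\begin{equation}\label{Bbound}
\|\B f\|\le\|f\|+Cr^{-1/2}\sup|f|\le Cr^{-1}\|\D f\|.
\end{equation}
Hence the quadratic term is $O(r^{-2})$, as is the curvature of $\HH$. Since $M$ has cubic volume growth, $F_A\in L^2$.
\end{proof}

\section{The Instanton Connection at Infinity}\label{S4}
In this section $A$ is an arbitrary instanton. We take one fact from \cite[Sec.~1]{CS}: \emph{every instanton on $M$, for any $k\ge0$, satisfies $|F_A|=O(r^{-2})$.} For Up transforms this is part of Theorem~\ref{T1}. Local elliptic estimates give the same bound for every covariant derivative of $F_A$. Throughout, $r$ is large.

\subsection{The Spectral Gauge}
The conjugacy class of the holonomy has gradient $O(r^{-2})$, so it converges at the rate $O(1/r)$. Consider the self-adjoint operator $V^{-1}\nabla_0$ on $L^2(\pi^{-1}(t),\E)$, with the measure $d\tau/2\pi$. Its spectrum falls into clusters within $O(1/r)$ of the points $\lambda/\ell$, $\lambda\in\Lambda$. Let $K_\lambda$ be the finite rank bundle spanned by the eigensections of one cluster. Compressing $\nabla_j$ and $\nabla_0$ to $K_\lambda$ gives a pair.

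Eigensections belonging to different holonomy eigenvalues are pointwise orthogonal. Evaluation is therefore a unitary isomorphism $\bigoplus_{\Lambda_0}\pi^*K_\lambda\to\E$. Let $\hat A$ be the sum of the lifts of these pairs, with derivatives $\hat\nabla$, and put $a=A-\hat A$. Then $a(\p/\p\tau)=0$, so $\hat\nabla_0=\nabla_0$.

An endomorphism of $\E$ along a circle fiber has a Fourier expansion in the blocks $\mathrm{Hom}(K_\lambda,K_{\lambda'})$, with $\lambda\in\Lambda_0$ and $\lambda'\in\Lambda$. We call $\lambda'-\lambda$ the \emph{degree} of such a block. The sum of the norms of the blocks defines a Banach algebra
\[
\A=\A_-\oplus\A_0\oplus\A_+,
\]
split according to the sign of the degree. Degrees add under multiplication and are preserved by $\hat\nabla_j$ and $\nabla_0$. The subalgebra $\A_0$ consists of the circle-invariant block diagonal endomorphisms. We write $[\,\cdot\,]_\pm$ and $[\,\cdot\,]_0$ for the three projections. By construction, $[a_j]_0=0$. Let $\mu(t)$ be the least absolute value of an eigenvalue of $\nabla_0$ on $\A_-\oplus\A_+$. Then $\mu=\delta+O(1/r)$.

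The endomorphisms $F_j=V[\nabla_j,V^{-1}\nabla_0]$ determine $F_A$, and $F_j=\hat F_j-\nabla_0a_j$ with $\hat F_j\in\A_0$. Thus
\begin{equation}\label{y}
y_j:=F_j-[F_j]_0=-\nabla_0a_j .
\end{equation}
Inverting $\nabla_0$ and differentiating repeatedly shows that $a$, $F$, and all their $\hat A$-covariant derivatives are $O(r^{-2})$.

\subsection{Decay of the Off-Diagonal Terms}
\begin{lemma}\label{decay}
If $\mu\ge\delta-\alpha/r-O(r^{-2})$ for some real $\alpha$, then $|a|=O(r^{\alpha-1}e^{-\delta r})$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ denote the $L^2$ norm on a circle fiber. Write the Weitzenb\"ock formula $\nabla^*\nabla F_A=\mathrm{Rm}*F_A+F_A*F_A$ in the orthonormal frame parallel to $\p/\p\tau$ and the horizontal lifts of the $\p/\p t_j$. The coefficients of the Levi-Civita connection in this frame, and their derivatives, are circle-invariant and $O(r^{-2})$.

Substitute $\nabla_j=\hat\nabla_j+a_j$ and discard the $\A_0$ component. Since $\A_0$ is a subalgebra, each remaining lower order term is a product of an $O(r^{-2})$ factor with $y$, $a$, or a first derivative of one of them. By \eqref{y}, we obtain
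\[
\Big\|\sum_j\hat\nabla_j^2y-\nabla_0^2y\Big\|\le Cr^{-2}\big(\|\hat\nabla y\|+\|\nabla_0y\|\big),
\]
where $\hat\nabla y$ denotes the horizontal derivatives.

Put $u=\|y\|$, a function on $\IR^3$, and let $\Delta=\sum\p_j^2$. Pairing with $y$ gives
\[
\tfrac12\Delta u^2\ge(1-r^{-2})\big(\|\hat\nabla y\|^2+\|\nabla_0y\|^2\big)-Cr^{-2}u^2 .
\]
By Kato's inequality, wherever $u>0$,
\begin{equation}\label{kato}
u\Delta u\ge(\mu^2-Cr^{-2})u^2-r^{-2}|du|^2 .
\end{equation}
For any $C'$, the function $w=r^{\alpha-1}e^{-\delta r-C''/r}$ satisfies $\Delta w\le(\mu^2-C'r^{-2})w$ and $|dw|\le2\delta w$ outside a large ball, provided $C''$ is large enough. Take $C'>C+4\delta^2$, and scale $w$ so that $w\ge u$ on the boundary of the ball.

If $u-w$ were positive somewhere, it would have a positive maximum, since $u\to0$. At that point $|du|\le2\delta u$ and $\Delta u\le(\mu^2-C'r^{-2})u$, which contradicts \eqref{kato}. So $u\le w$. Finally, $|a|\le C\|\nabla_0a\|=Cu$ by the Sobolev inequality on the circle.
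\end{proof}

We write $O(\varepsilon^i)$ for a quantity which, together with all its derivatives, is $O(e^{-i\delta'r})$ for every $\delta'<\delta$. Lemma~\ref{decay} applies for some $\alpha$. Interpolating with the bounds on higher derivatives gives $a=O(\varepsilon)$.

\subsection{The Exact Monopoles}
The pairs defining $\hat A$ solve the monopole equation only approximately. We now correct them.

\begin{lemma}\label{exact}
There is a unitary, circle-invariant, block diagonal connection $\tilde A=\hat A+O(\varepsilon^2)$ which is anti-self-dual outside a compact set.
\end{lemma}
\begin{proof}
For $0\ne\xi\in S$, let $\n$ be the unit vector with $\sigma\cdot\n\,\xi=\xi$. We give the sphere of directions $\n$ the complex structure of $\mathbb P(S)$. Define the column of two operators
\[
\LL_\xi=(\sigma\cdot\nabla+\nabla_0)\xi .
\]
For example, the entries of $\LL_{(1,0)}$ are $\nabla_3+\nabla_0$ and $\nabla_1+\ii\nabla_2$. Equation \eqref{asd} says that the two entries of $\LL_\xi$ commute for every $\xi$. Unitarity says that $(\LL_\xi)^c=\LL_{\xi^c}$, where adjoints are taken for the measure $dt\,d\tau$. The direction of $\xi^c$ is $-\n$. Put
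\[
\LL=|\xi|^{-2}\xi^\dagger\LL_\xi=\n\cdot\nabla+\nabla_0 .
\]
Hats denote the same operators for $\hat A$. They act on $\A$ by commutators.

\smallskip
\emph{Step 1: triangularization along rays.} Consider the set of $(t,\n)$ with $\n\cdot t>-1$ whose ray $\{t+u\n:u\geq0\}$ avoids a fixed large ball. Such a ray stays in $\{|t'|\ge r-1\}$.

On a block of degree $d<0$ we have $\nabla_0\le d/2$. Hence $\hat\LL$-parallel transport from $t+u\n$ back to $t$ has norm at most $e^{du/2}$. Differentiating in $t$ or $\n$ multiplies this bound by a polynomial in $u|d|$. Integration over $u$ therefore gives a bounded inverse of $\hat\LL$ on bounded $\A_-$-valued functions. This inverse is also bounded in each $C^N$ norm with weight $e^{\delta'r}$.

By the contraction principle, there is a small solution $\Gamma\in1+\A_-$ of
\begin{equation}\label{ric}
\hat\LL\Gamma=-\Gamma\,[\Gamma^{-1}(\n\cdot a)\Gamma]_- .
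\end{equation}
Each derivative of $\Gamma$ enters the differentiated equation linearly, with a small coefficient. By induction, $\Gamma$ is smooth and $\Gamma=1+O(\varepsilon)$.

Write $\Gamma^{-1}\LL_\xi\Gamma=\hat\LL_\xi+\fb_\xi$ and $\Gamma^{-1}\LL\Gamma=\hat\LL+\fb$. Equation \eqref{ric} says that $[\fb]_-=0$. Since $\fb$ is small and $\hat\LL$ has a bounded inverse, we have the following uniqueness property:
\begin{equation}\label{uniq}
\text{if }\phi\in\A_-\text{ is bounded on a ray and }\hat\LL\phi+[\fb\phi-\phi\fb]_-=0,\text{ then }\phi=0 .
\end{equation}

\emph{Step 2: integrability.} Each entry of $\hat\LL_\xi+\fb_\xi$ commutes with $\hat\LL+\fb$. The commutator of $\hat\LL$ with an entry of $\hat\LL_\xi$ is a component of the self-dual curvature of $\hat A$, so it lies in $\A_0$. The $\A_-$ part of the commutation relation thus says that each entry of $[\fb_\xi]_-$ satisfies \eqref{uniq}. Hence $[\fb_\xi]_-=0$.

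Next, $\LL_\xi$ and $\hat\LL_\xi$ are holomorphic in $\xi$. So $\phi=\Gamma^{-1}\bar\p_\xi\Gamma\in\A_-$ satisfies $\bar\p_\xi\fb_\xi=[\hat\LL_\xi+\fb_\xi,\phi]$. Taking the $\A_-$ part and contracting with $\xi^\dagger$ gives \eqref{uniq} again. Hence $\Gamma$ is holomorphic in $\n$.

The projection $\A_0\oplus\A_+\to\A_0$ is a homomorphism. Therefore
\[
\LL^+_\xi:=\hat\LL_\xi+[\fb_\xi]_0
\]
has commuting entries, and it is holomorphic and homogeneous of degree one in $\xi$. Since $[a_j]_0=0$,
\[
[\fb_\xi]_0=[\Gamma^{-1}(\sigma\cdot a)\xi\,\Gamma]_0=O(\varepsilon^2)\qquad\text{for }|\xi|=1 .
\]
For $\n\cdot t<1$, put $\Gamma'(\n)=(\Gamma(-\n)^\dagger)^{-1}\in1+\A_+$. Taking adjoints shows that $\Gamma'^{-1}\LL_\xi\Gamma'-\hat\LL_\xi$ has no $\A_+$ part. Dropping its $\A_-$ part defines an operator $\LL^-_\xi$ with $\LL^-_{\xi^c}=(\LL^+_\xi)^c$.

\smallskip
\emph{Step 3: the transition function.} By the inverse function theorem in $\A$, on the band $|\n\cdot t|<1$ there is a unique factorization near the identity,
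\[
\Gamma'^{-1}\Gamma=\gamma_-\,\fg\,\gamma_+^{-1},\qquad\gamma_\pm\in1+\A_\pm,\quad\fg\in\A_0 .
\]
The factors are holomorphic in $\n$, and $\fg=1+O(\varepsilon^2)$ because $\Gamma-\Gamma'$ has no $\A_0$ part. The left side equals $\Gamma(-\n)^\dagger\Gamma(\n)$, so uniqueness gives $\fg(-\n)^\dagger=\fg(\n)$. Conjugate $\LL_\xi$ by $\Gamma\gamma_+=\Gamma'\gamma_-\fg$ and compare the $\A_0$ parts of the two resulting expressions. This gives
\[
\fg\,\LL^+_\xi\,\fg^{-1}=\LL^-_\xi .
\]

\emph{Step 4: the Riemann--Hilbert problem.} The finite matrix $\fg$ is close to the identity on the equator $\n\cdot t=0$. It therefore has a Birkhoff factorization $\fg=\fk_-\fk_+$, with $\fk_\pm\in\A_0$ holomorphic and invertible on the hemispheres $\pm\n\cdot t\ge0$. Normalize it by $\fk_+(\hat t)=1$. Then the factors are smooth in $t$ and equal $1+O(\varepsilon^2)$. They extend holomorphically across the band, because $\fg$ does.

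The symmetry of $\fg$ and the uniqueness of the factorization up to constants give $\fk_-(\n)=\fk_+(-\n)^\dagger\,\mathfrak c$, with $\mathfrak c(t)$ Hermitian and close to the identity. Put $\fk=\mathfrak c^{1/2}\fk_+$ and $\fk'(\n)=(\fk(-\n)^\dagger)^{-1}$. Then $\fg=\fk'^{-1}\fk$.

The operators $\fk\LL^+_\xi\fk^{-1}$ and $\fk'\LL^-_\xi\fk'^{-1}$ agree on the band. They thus define a single operator $\tilde\LL_\xi$ for all $\xi\ne0$. The difference $\tilde\LL_\xi-\hat\LL_\xi$ has entries in $\A_0$, and it is holomorphic and homogeneous of degree one. By Liouville's theorem it is linear in $\xi$, so it equals $(\sigma\cdot\tilde a+\varphi)\xi$ with $\tilde a_j,\varphi\in\A_0$ of size $O(\varepsilon^2)$. By construction $(\tilde\LL_\xi)^c=\tilde\LL_{\xi^c}$, so $\tilde a_j$ is skew-Hermitian and $\varphi$ is Hermitian. The entries of $\tilde\LL_\xi$ commute. Hence $\hat\nabla_j+\tilde a_j$ and $\nabla_0+\varphi$ satisfy \eqref{asd}.
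\end{proof}

The connection $\tilde A$ is the sum of the lifts of monopoles $(K_\lambda,\nabla^\lambda,\Phi_\lambda)$. They satisfy $\Phi_\lambda-\lambda=O(1/r)$ and $\nabla^\lambda\Phi_\lambda=O(r^{-2})$.

\subsection{Convergence to Dirac Monopoles}
\begin{lemma}\label{cone}
Let $(\nabla,\Phi)$ be a monopole outside a ball, with $\Phi=O(1/r)$ and $\nabla\Phi=O(r^{-2})$. Then, in a suitable gauge, it is a sum of Dirac monopoles $\mathsf D(0,m)$ up to $O(r^{-2})$.
\end{lemma}
\begin{proof}
Use the radial gauge, and let a dot denote the derivative in $x=\log r$. Elliptic estimates on balls of radius comparable to $r$ bound all covariant derivatives of $\psi=r\Phi$ and of the curvature on the cylinder $S^2\times[x_0,\infty)$.

Put $Y=\sigma\cdot\nabla\Phi$. The monopole equation gives $\sum\nabla_j^2\Phi=0$ and $(\sigma\cdot\nabla-\ad\Phi)Y=0$. Since $\sum\sigma_jY\sigma_j=-Y$, the section
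\[
\omega=Y(\sigma\cdot t)+\Phi=(\Phi+t\cdot\nabla\Phi)+\ii\sigma\cdot(\nabla\Phi\times t)
\]
also satisfies $(\sigma\cdot\nabla-\ad\Phi)\omega=0$. Put $v=(\sigma\cdot t)\omega$. Then $|v|^2=2(|\dot\psi|^2+|\nabla_{S^2}\psi|^2)$. By the monopole equation, the $x$-derivative of the connection on $S^2$ has the same size as $\nabla_{S^2}\psi$. So it suffices to estimate $v$.

The identity $(\sigma\cdot t)(\sigma\cdot\nabla)=t\cdot\nabla+\ii\sigma\cdot(t\times\nabla)$ turns the equation for $\omega$ into
\begin{equation}\label{flow}
\dot v=-Nv,\qquad N=1+\sigma\cdot\J,\qquad\J=-\ii\,t\times\nabla-t\,\ad\Phi .
\end{equation}
The components of $\J$ are symmetric on $L^2(S^2)$. The monopole equation gives
\[
[\J_1,\J_2]=\ii\J_3-\ii t_3\ad(\Phi+t\cdot\nabla\Phi)+O(r|t\times\nabla\Phi|)=\ii\J_3+O(|v|),
\]
and similarly for cyclic permutations. Here $O(|v|)$ denotes a term of order zero. Consequently,
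\begin{equation}\label{casimir}
N^2-N=\sum\J_i^2+O(|v|),\qquad\dot N=O(|v|).
\end{equation}

Let $f=\|v\|^2_{L^2(S^2)}$ and $e=\|\psi\|^2_{L^2(S^2)}$. The equation $\sum\nabla_j^2\Phi=0$ gives $\ddot e-\dot e=f$. Both $e$ and $\dot e$ are bounded, so $f$ is integrable. Elliptic estimates for \eqref{flow} bound $v$ and its derivatives at $x$ by $C(\int_{x-1}^{x+1}f)^{1/2}$. In particular, $v\to0$.

From \eqref{flow} and \eqref{casimir},
\begin{equation}\label{ode}
\ddot f=4\|Nv\|^2+O(\sup|v|)f,\qquad\ddot f+2\dot f=4\|\J v\|^2+O(\sup|v|)f .
\end{equation}
We also have
\[
\|v\|\le\|Nv\|+\sqrt3\,\|\J v\|,\qquad\|\J v\|^2\le\|Nv\|^2+\|Nv\|\|v\|+o(1)\|v\|^2 .
\]
Together these imply $\|Nv\|\ge c\|v\|$ for large $x$. The first equation in \eqref{ode} now gives $\ddot f\ge\gamma^2f$ for some $\gamma>0$. As $f$ is bounded, $f=O(e^{-\gamma x})$.

Integrating the second equation in \eqref{ode} from $x$ to infinity gives $\dot f+2f\le Ce^{-3\gamma x/2}$. So $\gamma$ may be replaced by $\min(2,3\gamma/2)$, after a slight decrease of $\gamma$ if $3\gamma/2=2$. Finitely many repetitions give $f=O(e^{-2x})$. Thus $v$ and its derivatives are $O(1/r)$.

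It follows that $\psi$ and the connection on $S^2$ converge smoothly, at the rate $1/r$. In the limit, $\psi$ is parallel and equals $\ii*F$. The limiting connection is therefore a Yang--Mills connection on $S^2$. Every such connection is a sum of rotation-invariant connections on Hopf bundles \cite{AB}, and $\psi=m/2$ on a summand of degree $m$. Returning to the Euclidean metric gives the error $O(r^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (a) is Lemma~\ref{cone} applied to $(\nabla^\lambda,\Phi_\lambda-\lambda)$. Part (c) follows from Lemma~\ref{exact} and $a(\p/\p\tau)=0$.

By (a) and (c), the eigenvalues of $\nabla_0$ on $K_\lambda$ are $\lambda+\frac m{2r}+O(r^{-2})$, with $m\in\hat m_\lambda$. Replacing $\lambda$ by $\lambda+\ell$ adds $V=\ell+\frac k{2r}+O(r^{-2})$ to these eigenvalues. Hence $\mu=\delta-(\kappa+1)/r+O(r^{-2})$. Lemma~\ref{decay} now gives $a=O(r^\kappa e^{-\delta r})$. Since $A-\tilde A=a+O(\varepsilon^2)$, part (b) follows.
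\end{proof}

\section{Asymptotic Form of the Induced Connection}\label{S5}
We now prove Theorem~\ref{T3}. We cut out a short interval of the bow around each $\lambda$-point and impose algebraic boundary conditions at its ends. We write $O(r^{-\infty})$ for a quantity that is $O(r^{-N})$ for every $N$.

\subsection{The Boundary Conditions}
\begin{lemma}\label{cap}
Let $T$ be a triple of Hermitian endomorphisms of $E$, let $X=T-t$, and fix a sign. For large $r$ there are Hermitian endomorphisms $\RR>0$ and $\phi=O(1/r)$ of $E$, and a map $\beta:E\to S\otimes E$, such that
\[
\beta\beta^\dagger=\RR\pm\sigma\cdot X,\qquad\tr_S\beta\phi\beta^\dagger=1,\qquad\tr\phi=h_T(t).
\]
Moreover, $\beta=\sqrt{2r}\,e_\mp\otimes1+O(r^{-1/2})$, where $e_\mp$ is a unit spinor with $\sigma\cdot\hat t\,e_\mp=\mp e_\mp$. The function $h_T$ is harmonic.
\end{lemma}
\begin{proof}
Since $h_{-T}(-t)=h_T(t)$, it suffices to treat the upper sign. Rotate so that $t=(0,0,r)$, and put $T_\pm=T_1\pm\ii T_2$. By the contraction principle, the equation
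\[
Y=T_-\Theta^{-1}T_+,\qquad\Theta:=Y+2(r-T_3),
\]
has a solution $Y\ge0$, and $Y=O(1/r)$. Put $Z=T_-\Theta^{-1}$ and
\[
\RR=Y+r-T_3,\qquad\beta=\begin{pmatrix}Z\\1\end{pmatrix}\Theta^{1/2},\qquad\phi=\Theta^{-1/2}\sum_{l\ge0}(-1)^lZ^l(Z^\dagger)^l\,\Theta^{-1/2}.
\]
The first two identities and the estimates follow by substitution. For $\zeta=e^{\ii\theta}$ and $\mathbf u_\theta=-(\sin\theta,\cos\theta,0)$,
\[
2(r-T\cdot\omega_\theta)=2(r-T_3)+\zeta T_+-\zeta^{-1}T_-=(1-\zeta^{-1}Z)\,\Theta\,(1+\zeta Z^\dagger).
\]
Invert both sides, take the trace, and average over $\theta$. The result is $h_T=\tr\phi$.

Finally, $\tr(T\cdot\omega)^l$ is a homogeneous polynomial in $\omega$, so it is a linear combination of powers $(z\cdot\omega)^l$ with $z\in\IR^3$. By Laplace's formula, the average of $(z\cdot\omega_\theta)^l$ is $|z|^lP_l(\hat z\cdot\hat t)$, where $P_l$ is the Legendre polynomial. Each term of the series \eqref{h} is therefore harmonic.
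\end{proof}

\subsection{Localization}
Fix $\lambda\in\Lambda_0$, and in the local computations measure $s$ from $\lambda$. Choose $I=[c_-,c_+]$, with $c_-<0<c_+$, containing no other point of $\Lambda\cup P$. Choose these intervals to be disjoint on the circle. Let $\RR_\pm,\beta_\pm,\phi_\pm$ be given by Lemma~\ref{cap} for $T(c_\pm)$ and the sign $\pm$.

On sections of $S\otimes E$ over $I$, with the same matching condition at $0$ as before, define
\[
\D_If=\big(-\dot f+\sigma\cdot Xf,\ -Q_\lambda^\dagger f(0),\ \beta_+^\dagger f(c_+),\ -\beta_-^\dagger f(c_-)\big).
\]
The proof of Lemma~\ref{coer} applies, and the endpoints contribute the scalar terms $\langle f,\RR_\pm f\rangle(c_\pm)$ to $q$. So \eqref{coerc} holds for $\D_I$. The count in Lemma~\ref{index} shows that $\E_I=\Ker\D_I^\dagger$ has dimension $n_\lambda$. Its elements are the quadruples $(\chi,w,z_+,z_-)$ with $\chi\in L^2$,
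\[
\dot\chi+\sigma\cdot X\chi=0\ \text{ for }s\neq0,\qquad\chi(c_\pm)=\beta_\pm z_\pm,
\]
and with the $E^0_\lambda$ component of $\chi$ jumping by $Q_\lambda w$ at $0$. Let $\Pi_I$ be the orthogonal projection onto $\E_I$. Let $\Sigma_\lambda$ be the compression to $\E_I$ of the operator $(\chi,w,z_+,z_-)\mapsto(s\chi,0,0,0)$.

\begin{lemma}\label{local}
For a unit vector in $\E_I$, the components $z_\pm$ and the values of $\chi$ outside $\frac34I$ are $O(r^{-\infty})$. The set $\Lambda$ of Theorem~\ref{T2} is the set of $\lambda$-points, and the eigenvalues of $\Phi_\lambda$ are those of $V_\lambda+\Sigma_\lambda$ up to $O(r^{-\infty})$.
\end{lemma}
\begin{proof}
On $[c_+/2,c_+]$ we have
\[
\frac{d^2}{ds^2}|\chi|^2=4|\sigma\cdot X\chi|^2-2\langle\chi,\sigma\cdot\dot T\chi\rangle\ge r^2|\chi|^2 .
\]
At $c_+$, the form of $\beta_+$ gives $\frac d{ds}|\chi|^2=-2\langle\chi,\sigma\cdot X\chi\rangle\le0$. Hence $|\chi|^2$ decreases exponentially, at a rate proportional to $r$. The other end is symmetric. This proves the first claim.

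Let $\rho$ be a cutoff function which equals $1$ on $\frac34I$ and vanishes near $c_\pm$. For $\psi\in\E_I$, regard $\rho\psi=(\rho\chi,w)$ as a section of $\HH$ along the circle over $t$, constant in the trivialization of $L$ that comes from $\IR^3$. Then $\nabla_0(\rho\psi)=(V_\lambda+s)\rho\psi$ and $\D^\dagger\rho\psi=\dot\rho\chi$. By \eqref{coerc},
\[
U\psi:=\Pi\rho\psi=\rho\psi-\D f,\qquad\|\D f\|=O(r^{-\infty})|\psi| .
\]
Thus $U:\bigoplus_\lambda\E_I\to\E$ is an isometry up to $O(r^{-\infty})$. It is onto by Lemma~\ref{index}. The covariant derivative of $U\psi$ in $\E$ is $\Pi(V_\lambda+s)\rho\psi-\Pi\B f$, and the last term is $O(r^{-\infty})$ by \eqref{Bbound}.

Replace $U$ by the unitary factor in its polar decomposition. In the resulting frame,
\[
\nabla_0=\ii V\p_\tau+\bigoplus_\lambda(V_\lambda+\Sigma_\lambda)+O(r^{-\infty}).
\]
Lemma~\ref{charges} below, which concerns only $\D_I$, shows that $\Sigma_\lambda\to0$. The remaining claims follow by comparison with Theorem~\ref{T2}(c).
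\end{proof}

\subsection{The Charges}
\begin{lemma}\label{charges}
The eigenvalues of $\Sigma_\lambda$ are $\frac m{2r}+O(r^{-2})$, with $m\in m_\lambda$.
\end{lemma}
\begin{proof}
We use the approximate solutions of \cite[Sec.~5.2]{Second}, one for each charge.

For a summand of $J^\pm$ of spin $j$, let $v\in S\otimes E^\pm_\lambda$ be a unit vector with $\sigma\cdot\hat t\,v=\mp v$ and $J^\pm\cdot\hat t\,v=\mp jv$ in that summand. Then $\sigma\cdot J^\pm v=jv$. Take $w=0$, and let $\chi$ be the $L^2$ normalization of $|s|^je^{-r|s|}v$, supported on $\pm s>0$.

For $w$ in an orthonormal basis of $W_\lambda$, take $\chi=e^{-rs}P_-Q_\lambda w$ for $s>0$ and $\chi=-e^{rs}P_+Q_\lambda w$ for $s<0$. Here $P_\pm=\frac12(1\pm\sigma\cdot\hat t)$.

These sections satisfy the jump condition. They solve the differential equation exactly when $T$ is replaced by its polar part. Multiply them by $\rho$ to get vectors $\psi_1,\dots,\psi_{n_\lambda}$, with corresponding charges $m_i$. Direct integration gives
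\[
\langle\psi_i,\psi_{i'}\rangle=\delta_{ii'}+O(1/r),\qquad\|s\psi_i\|=O(1/r),\qquad\langle\psi_i,s\psi_{i'}\rangle=\frac{m_i}{2r}\delta_{ii'}+O(r^{-2}).
\]
The rest of $T$ is bounded, so $|\langle\psi_i,\D_If\rangle|\le C\|f\|\le Cr^{-1}\|\D_If\|$. Hence $\|(1-\Pi_I)\psi_i\|=O(1/r)$. The vectors $\Pi_I\psi_i$ therefore form a basis of $\E_I$, and they satisfy the first and third of the displayed estimates.
\end{proof}

\subsection{The Trace}
\begin{lemma}\label{tracelem}
$\tr\Sigma_\lambda=h_{\lambda+}-h_{\lambda-}+O(r^{-\infty})$.
\end{lemma}
\begin{proof}
Write $(\D_I^\dagger\D_I)^{-1}=1_S\otimes\sG$, let $\sG(s,s')$ be the Green's function, and put $g(s)=\tr\sG(s,s)$. This is the squared Hilbert--Schmidt norm of evaluation at $s$, for the scalar form of Lemma~\ref{coer}. The matching condition therefore makes $g$ continuous at $0$. Let $\varrho=\sum|\chi_i|^2$, where the sum runs over an orthonormal basis of $\E_I$.

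Away from the diagonal, the kernel of $\Pi_I=1-\D_I\sG\D_I^\dagger$ is obtained by applying $-\p_s+\sigma\cdot X$ to $-\sG$ in each variable. Take the trace and let $s'\to s\ne0$ from one side. The terms linear in $\sigma$ drop out, leaving
\[
\varrho=-2\tr\Big(\p_s\p_{s'}\sG+\sum_jX_j\sG X_j\Big).
\]
On each side of the diagonal, $\p_s^2\sG=\sum X_j^2\sG$ and $\p_{s'}^2\sG=\sG\sum X_j^2$. It follows that $\varrho=-\ddot g$ for $s\ne0$. Since $\varrho$ is integrable, $\dot g$ is bounded. Integrating by parts on each side of $0$ gives
\begin{equation}\label{parts}
\tr\Sigma_\lambda=\int_Is\varrho\,ds=\big[g-s\dot g\big]_{c_-}^{c_+}.
\end{equation}

The $z_\pm$ diagonal block of $\Pi_I$ is
\[
\Pi_\pm=1-\beta_\pm^\dagger\,\sG(c_\pm,c_\pm)\,\beta_\pm ,
\]
and it is $O(r^{-\infty})$ by Lemma~\ref{local}. Multiply it by $\phi_\pm$ and take the trace. Lemma~\ref{cap} gives
\[
g(c_\pm)=\tr\phi_\pm-\tr(\phi_\pm\Pi_\pm)=h_{\lambda\pm}+O(r^{-\infty}).
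\]
The Green's function satisfies $\p_s\sG=\mp\RR_\pm\sG$ at $c_\pm$, and its derivative has a unit jump across the diagonal. Hence
\[
\pm\dot g(c_\pm)=R(c_\pm)-2\tr\big(\RR_\pm\sG(c_\pm,c_\pm)\big)=\tr\Pi_\pm=O(r^{-\infty}).
\]
Substituting into \eqref{parts} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Lemmas~\ref{local} and \ref{charges} identify $\Lambda$ and the lists $\hat m_\lambda$. By Lemmas~\ref{local} and \ref{tracelem}, the two sides of \eqref{trace} differ by $O(r^{-\infty})$. The left side is harmonic by the monopole equation, and the right side is harmonic by Lemma~\ref{cap}. A harmonic function outside a ball which decays faster than every power of $r$ is zero.
\end{proof}

\section{Optimality}\label{S6}
Monopoles of every charge $m\geq1$ exist \cite{JT}. Their lifts are smooth on $M$, because $\hat\eta/V$ is the one-form dual to the Killing field $\p/\p\tau$.

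\begin{proof}[Proof of Theorem~\ref{T4}]
Let $(K,\nabla,\Phi)$ be the monopole. The eigenvalues of $\Phi$ are $\frac m{2r}+O(r^{-2})$ and $\delta-\frac m{2r}+O(r^{-2})$, so $\kappa=m-1$. Let $(K_0,\nabla^0,\Phi_0)$ be the model of rank one and charge $m$, and let $\iota:\pi^*K_0\to\pi^*K$ be the isometric inclusion given by the identification. Fix a large $r$, and let $\vartheta$ be the supremum over $|t|=r$ of the derivatives $\nabla_0\iota$ and $\nabla_j\iota$. It suffices to bound $\vartheta$ from below, and we may assume that it is small.

On the $l$th Fourier mode in $\tau$, $\nabla_0$ acts as $\Phi-\Phi_0-lV$. Since $\delta<\ell/2$, this is uniformly invertible for $l\ne0$. The average $\bar\iota$ of $\iota$ over the circle therefore satisfies $|\bar\iota|\ge\frac12$ and $|\nabla_j\bar\iota|\le\vartheta$ on the sphere of radius $r$.

In polar coordinates $(r,\theta,\varphi)$, the monopole equation implies that $\bar\p=\nabla_\theta+\frac{\ii}{\sin\theta}\nabla_\varphi$ commutes with $\nabla_r+\Phi$. Transport to the origin shows that $K$ is holomorphically trivial on every sphere centered there.

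Transport $\bar\iota$ inward to a fixed large sphere, using the operator $\nabla_r+\Phi-\Phi_0$ on $\mathrm{Hom}(K_0,K)$. Call the result $\iota'$. The eigenvalues of $\Phi-\Phi_0$ are $O(r^{-2})$ and $\delta-m/r+O(r^{-2})$. This transport therefore multiplies lengths by a factor between $c$ and $Cr^{-m}e^{\delta r}$. It commutes with $\bar\p$, so
\[
|\iota'|\ge c/2,\qquad|\bar\p\iota'|\le C\vartheta\,r^{1-m}e^{\delta r}.
\]
On the fixed sphere, $\mathrm{Hom}(K_0,K)\cong\mathcal O(-m)^{\oplus2}$ has no holomorphic sections. Hence $\|\iota'\|_{L^2}\le C\|\bar\p\iota'\|_{L^2}$, which gives $\vartheta\ge c'r^{m-1}e^{-\delta r}$.
\end{proof}

The exponent $2\delta$ in Theorem~\ref{T2}(c) cannot be increased either. For the charge one monopole centered at the origin, the eigenvalues of $\Phi$ differ by
\[
\delta\coth(\delta r)-\frac1r=\delta-\frac1r+2\delta e^{-2\delta r}+O(e^{-4\delta r}).
\]

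\section{Conclusion}
Every instanton on a multi-Taub-NUT space splits near infinity into lifts of exact monopoles, with an error that is optimal for the class of all instantons (Theorems~\ref{T2} and \ref{T4}). The bow construction works for arbitrary holonomy, and the spectral curves give the traces of the Higgs fields of these monopoles (Theorems~\ref{T1} and \ref{T3}).

We have not proved that every instanton with repeated holonomy eigenvalues is the Up transform of a solution as in Definition~\ref{def}. Theorem~\ref{T2} does not depend on this, but formula \eqref{trace} is established only for Up transforms. We have also not extended the computation of the second Chern character in \cite{Second} to the new data.

\begin{thebibliography}{CLHS3}
\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London A} 308 (1983), 523--615.
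\bibitem[BNvB]{BNvB} F.~Bruckmann, D.~N\'ogr\'adi, and P.~van Baal, Higher charge calorons with non-trivial holonomy, arXiv:hep-th/0404210.
\bibitem[CN]{CN} B.~Charbonneau and \'A.~Nagy, On the construction of monopoles with arbitrary symmetry breaking, arXiv:2205.15246.
\bibitem[Che]{Che11} S.~A. Cherkis, Instantons on gravitons, \emph{Comm. Math. Phys.} 306 (2011), 449--483.
\bibitem[CLHS1]{First} S.~A. Cherkis, A.~Larra\'in-Hubach, and M.~Stern, Instantons on multi-Taub-NUT spaces I: Asymptotic form and index theorem, arXiv:1608.00018.
\bibitem[CLHS2]{Second} S.~A. Cherkis, A.~Larra\'in-Hubach, and M.~Stern, Instantons on multi-Taub-NUT spaces II: Bow construction, arXiv:2103.12754.
\bibitem[CLHS3]{Third} S.~A. Cherkis, A.~Larra\'in-Hubach, and M.~Stern, Instantons on multi-Taub-NUT spaces III: Down transform, completeness, and isometry, arXiv:2308.02048.
\bibitem[CS]{CS} S.~A. Cherkis and M.~Stern, The asymptotic structure of monopoles in $\IR^3$, calorons, and instantons on ALF spaces, arXiv:2510.15834.
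\bibitem[CHW]{CHW} J.~Cork, D.~Harland, and T.~Winyard, A model for gauged skyrmions with low binding energies, arXiv:2109.06886.
\bibitem[GM]{GM} H.~Garland and M.~K. Murray, Kac--Moody monopoles and periodic instantons, \emph{Comm. Math. Phys.} 120 (1988), 335--351.
\bibitem[HN]{HN} D.~Harland and D.~N\'ogr\'adi, On the charge density and asymptotic tail of a monopole, arXiv:1508.03232.
\bibitem[Hit]{Hit} N.~J. Hitchin, Monopoles and geodesics, \emph{Comm. Math. Phys.} 83 (1982), 579--602.
\bibitem[Hur]{Hur} J.~Hurtubise, The asymptotic Higgs field of a monopole, \emph{Comm. Math. Phys.} 97 (1985), 381--389.
\bibitem[JT]{JT} A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, 1980.
\bibitem[Jar]{Jar} S.~Jarvis, A rational map for Euclidean monopoles via radial scattering, \emph{J. Reine Angew. Math.} 524 (2000), 17--41.
\bibitem[Kro]{Kro} P.~B. Kronheimer, \emph{Monopoles and Taub-NUT Metrics}, M.Sc. thesis, Oxford, 1985.
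\bibitem[War]{Ward} R.~S. Ward, On self-dual gauge fields, \emph{Phys. Lett. A} 61 (1977), 81--82.
\end{thebibliography}

\end{document}
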